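\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Classification of two-parameter lepton mixing patterns from finite flavor groups with a generalized CP transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lepton mixing matrix with two free angles arises when each lepton sector keeps a generalized CP transformation and a flavor symmetry that singles out one generation. We classify the resulting predictions for the mixing angles and the Dirac phase for all finite flavor groups, assuming an irreducible lepton triplet and Majorana neutrinos. There are two infinite series, both realized in $\Delta(6n^{2})$, and exactly 29 sporadic patterns. One sum rule describes them all. We show analytically that 27 sporadic patterns, including the known CP-violating pattern of $\Sigma(36\times3)$, lie outside the $3\sigma$ ranges of a current global fit. The other two are new and come from $\Sigma(216\times3)$. They predict $\sin^{2}\theta_{23}=0.489$ or $0.511$ and discrete values of all CP phases. One of them fits the three angles and the Dirac phase within $1\sigma$.
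\end{abstract}

\pacs{14.60.Pq, 11.30.Hv, 11.30.Er}

\maketitle

\section{Introduction}

After the JUNO measurement~\cite{juno}, global fits determine $\sin^{2}\theta_{12}$ and $\sin^{2}\theta_{13}$ to a few percent~\cite{bari,valencia}. The octant of $\theta_{23}$ and the Dirac phase $\delta$ remain open, and finite flavor groups offer a way to predict them. When the residual flavor symmetries fix the whole mixing matrix, all possibilities are known: Fonseca and Grimus found one infinite series and 17 sporadic patterns~\cite{fg}. More patterns become available with generalized CP transformations (GCP)~\cite{fhz,hls,chen}. If the neutrinos keep $Z_{2}\times CP$ and the residual symmetry of the charged leptons separates the three generations, one free angle is left. Yao and Ding scanned this scheme over groups of order below 2000~\cite{yd}.

If the charged lepton symmetry singles out only one generation and is accompanied by a GCP, there are two free angles. Rong studied this scheme for $\Sigma(36\times3)$ and found a CP-violating pattern with $|\sin\delta|\simeq0.85$~\cite{rong}. It was then applied to $S_{4}$~\cite{ld,ppt}, $\Delta(6n^{2})$~\cite{lld} and $\Sigma(168)$~\cite{rong2}. The most extensive analysis we know is that of Ding, Li, Lu and Petcov, who compared $A_{5}$, $\Sigma(168)$, $\Delta(6n^{2})$ and $D_{n}$ with the first JUNO data~\cite{dllp}. These works treat selected groups, so they leave open which patterns finite groups can produce at all.

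In this paper we answer that question for an irreducible lepton triplet and Majorana neutrinos. The order of the flavor group is not bounded, and the residual generator of the charged leptons may have any order. We attach four invariants to each combination of residual symmetries and find all their possible values. For $Z_{2}\times CP$ in both sectors, every pattern compatible with the present data turns out to be a pattern of $\Delta(6n^{2})$. Generators of higher order add exactly two viable patterns. They come from $\Sigma(216\times3)$, whose mixing patterns without GCP were studied in Ref.~\cite{hmv}. To our knowledge the classification, these two patterns, and the ten sporadic patterns of $\Sigma(360\times3)$ are new.

Section II describes the groups and derives the sum rule. Section III gives the classification, followed by analytical and numerical results for the viable sporadic patterns. Section IV is a summary. Three proofs are placed in the appendices.

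\section{Framework}

We first reduce the flavor groups to five cases, and then describe a mixing pattern by invariants.

\subsection{Finite flavor groups with GCP}

Let the lepton doublets form an irreducible unitary triplet of the flavor group. We represent a GCP with matrix $X$ by the antiunitary operator $J=XK$, where $K$ is complex conjugation. Let $\Gamma$ be the group generated by the flavor transformations and the GCP, taken modulo overall phases, and let $G$ be its unitary subgroup of index two. We assume only that $\Gamma$ is finite.

A \emph{frame} is a set of three orthogonal rays. If a unitary matrix has exactly two distinct eigenvalues, its \emph{axis} is the eigenvector of the nondegenerate one. We write $e_{1},e_{2},e_{3}$ for the standard basis, $\omega=e^{2\pi i/3}$, $\varphi=(1+\sqrt5)/2$, and
\begin{equation}
E=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\quad
C=\begin{pmatrix}1&0&0\\0&\omega&0\\0&0&\omega^{2}\end{pmatrix},\quad
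S=\frac{-i}{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^{2}\\1&\omega^{2}&\omega\end{pmatrix}.
\end{equation}

We use the following classical theorem~\cite{mbd}. A finite irreducible subgroup of $PU(3)$ either permutes the rays of a frame transitively, or is conjugate to one of six primitive groups. These are the solvable groups $\Sigma(36)$, $\Sigma(72)$, $\Sigma(216)$ and the simple groups $A_{5}$, $\Sigma(168)\cong PSL_{2}(7)$, $\Sigma(360)\cong A_{6}$. In each of the six the involutions form one conjugacy class, of size $9,9,9,15,21,45$ respectively. The preimage of $\Sigma(N)$ in $SU(3)$ is $\Sigma(N\times3)$.

In Appendices~\ref{app:a} and~\ref{app:b} we include the GCP. We show that, in a suitable basis, $\Gamma$ is a subgroup of one of the following groups.

(1) The monomial group $M_{n}$, generated by $K$, the permutation matrices, and the diagonal matrices of $n$th roots of unity. Modulo phases, its unitary part lies in $\Delta(6(3n)^{2})$.

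(2) The group $\Gamma_{216}$ of all unitary and antiunitary operators that normalize $P=\langle E,C\rangle\cong Z_{3}\times Z_{3}$. It is isomorphic to $P\rtimes GL_{2}(3)$. The antiunitary elements are those of determinant $-1$ in $GL_{2}(3)$, and the unitary part is $\Sigma(216)$~\cite{appleby}.

The four $Z_{3}$ subgroups of $P$ have four eigenframes: the coordinate frame $\mathcal F_{0}$, and three frames of vectors $(1,\omega^{j},\omega^{k})/\sqrt3$ with fixed $j+k$ mod 3. They are permuted like the four lines of $\mathbb F_{3}^{2}$, and the stabilizer of $\mathcal F_{0}$ is $M_{3}$. The nine unitary involutions map to $-1\in GL_{2}(3)$. They fix all four frames, their axes are $(e_{j}-\omega^{k}e_{l})/\sqrt2$, and the centralizer of each is a copy of $GL_{2}(3)$.

(3) The group $\Gamma_{60}=A_{5}\times\langle K\rangle$, with $A_{5}$ real. The 15 involution axes are the $e_{j}$ and the cyclic permutations of $(1,\pm\varphi,\pm\varphi^{-1})/2$.

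(4), (5) The groups $\Gamma_{168}$ and $\Gamma_{360}$, generated by the signed permutation matrices and
\begin{equation}\label{eq:J0}
J_{0}=\frac{1}{\sqrt2}\begin{pmatrix}\lambda&0&0\\0&1&1\\0&1&-1\end{pmatrix}K,\qquad
\lambda\equiv\sqrt2\,e^{i\gamma}=
\begin{cases}(1+i\sqrt7)/2&\text{for }\Gamma_{168},\\(\sqrt5+i\sqrt3)/2&\text{for }\Gamma_{360}.\end{cases}
\end{equation}
Their involution axes are the signed permutations of
\begin{equation}\label{eq:axes}
(1,0,0),\quad(0,1,1),\quad(\lambda,1,1),\quad\text{and for $\Gamma_{360}$ also }(1,\omega\varphi,\omega^{2}/\varphi).
\end{equation}
These are the root lines of the reflection groups $G_{24}$ and $G_{27}$~\cite{st}.

\subsection{Two-parameter mixing patterns}

\subsubsection{Residual symmetries}

The mass matrices are assumed to satisfy
\begin{equation}
\begin{aligned}
g_{e}^{\dagger}m_{e}m_{e}^{\dagger}g_{e}&=m_{e}m_{e}^{\dagger},&\qquad X_{e}^{\dagger}m_{e}m_{e}^{\dagger}X_{e}&=(m_{e}m_{e}^{\dagger})^{*},\\
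g_{\nu}^{T}m_{\nu}g_{\nu}&=m_{\nu},& X_{\nu}^{T}m_{\nu}X_{\nu}&=m_{\nu}^{*},
\end{aligned}
\end{equation}
with $g_{e},g_{\nu},J_{e},J_{\nu}\in\Gamma$. Here $g_{\nu}$ is an involution with unit axis $v$, and $g_{e}$ is an element of any order that has a unit axis $u$. Nondegenerate masses require
\begin{equation}
J_{e}^{2}=J_{\nu}^{2}=1,\qquad J_{e}u\propto u,\qquad J_{\nu}v\propto v .
\end{equation}
Case B of Ref.~\cite{rong} is the special case in which $g_{e}$ is an involution.

In a basis of vectors fixed by $J_{e}$ the matrix $m_{e}m_{e}^{\dagger}$ is real, and the same holds for $J_{\nu}$ and $m_{\nu}$~\cite{fhz}. The columns of $U_{e}$ are therefore $u$ and an arbitrary orthogonal pair of $J_{e}$-invariant rays in $u^{\perp}$. Likewise, the columns of $U_{\nu}$ are $v$ and an orthogonal pair of $J_{\nu}$-invariant rays in $v^{\perp}$, with phases such that $J_{\nu}$ acts on each column as $\pm1$.

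Thus $U=U_{e}^{\dagger}U_{\nu}$ has two free angles and one element of fixed modulus $c=|u^{\dagger}v|$. We assume $0<c<1$, since otherwise $U$ has a vanishing element. A \emph{pattern} is the resulting set of matrices of moduli $|U|$, with the fixed element marked, up to permutations of rows and columns. It determines the relations among the mixing angles and $\cos\delta$. Both signs of $\delta$ are available, because all generators can be complex conjugated.

\subsubsection{Invariants and the sum rule}

Choose phases so that $u^{\dagger}v=c$, and define
\begin{equation}
s=\sqrt{1-c^{2}},\qquad u'=\frac{v-cu}{s},\qquad v'=\frac{u-cv}{s}.
\end{equation}
Let $w$ be a unit vector orthogonal to $u$ and $v$. Then $(u',w)$ and $(v',w)$ are orthonormal bases of $u^{\perp}$ and $v^{\perp}$, and $u'^{\dagger}v'=-c$. Let the fixed element be $U_{\ell i}$. Write another charged lepton state $\ell'$ and another neutrino state $j$ as
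\begin{equation}
\cos\frac x2\,u'+e^{i\xi}\sin\frac x2\,w,\qquad \cos\frac y2\,v'+e^{i\eta}\sin\frac y2\,w,
\end{equation}
with $0\le x,y\le\pi$. With $\Delta=\eta-\xi$, the scalar products give
\begin{gather}
|U_{\ell' i}|^{2}=\tfrac12s^{2}(1+\cos x),\qquad |U_{\ell j}|^{2}=\tfrac12s^{2}(1+\cos y),\label{eq:xy}\\
|U_{\ell' j}|^{2}=d^{2}+c\sin x\sin y\,\sin^{2}\frac{\Delta}{2},\qquad
d=c\cos\frac x2\cos\frac y2-\sin\frac x2\sin\frac y2 .\label{eq:d}
\end{gather}
This is the Kobayashi--Maskawa parametrization built around $U_{\ell i}$, and it holds for every unitary matrix.

The state $\ell'$ has the Bloch vector $(\sin x\cos\xi,\sin x\sin\xi,\cos x)$, and similarly for $j$. Each $J$ acts on its Bloch sphere as a reflection, so its invariant rays form a great circle. Let $\bm n_{e}$ and $\bm n_{\nu}$ be the unit normals of the two circles, with third components $z_{e},z_{\nu}\ge0$. Put
\begin{equation}
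t_{e,\nu}=\frac{z_{e,\nu}}{\sqrt{1-z_{e,\nu}^{2}}},
\end{equation}
and let $\psi\in[0,\pi]$ be the angle between the azimuths $\psi_{e}$ and $\psi_{\nu}$ of the normals. If one $t$ vanishes, $\psi$ and $\pi-\psi$ are identified. If one $t$ is infinite, $\psi$ is absent.

The state $\ell'$ lies on its circle if and only if $\cos(\xi-\psi_{e})=-t_{e}\cot x$. Combining this with the same condition for $j$, we obtain, up to the irrelevant sign of $\Delta$,
\begin{equation}\label{eq:rule}
\Delta=\psi\pm A_{e}\pm A_{\nu}\pmod{2\pi},\qquad \cos A_{e}=t_{e}\cot x,\quad \cos A_{\nu}=t_{\nu}\cot y .
\end{equation}
The two signs are independent and $0\le A_{e,\nu}\le\pi$. For $t=\infty$ the corresponding polar angle equals $\pi/2$ and $\Delta$ is free.

So $(c,t_{e},t_{\nu},\psi)$ determines the pattern. The converse also holds. The largest values of $\cos x$ and $\cos y$ are $(1+t_{e}^{2})^{-1/2}$ and $(1+t_{\nu}^{2})^{-1/2}$. If both $t$ are finite and nonzero, $\Delta=\psi$ at that point. If one $t$ vanishes, $\Delta=\psi$ mod $\pi$ at $x=y=\pi/2$.

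We will need one elementary formula. In either sphere, with $f=u'$ or $v'$, consider the pair
\begin{equation}\label{eq:pair}
f_{1}=\cos\frac\sigma2\,f+\sin\frac\sigma2\,w,\qquad f_{2}=-\sin\frac\sigma2\,f+\cos\frac\sigma2\,w .
\end{equation}
Then $f_{1}$ has the Bloch vector $\bm k$, and $(f_{1}+e^{i\chi}f_{2})/\sqrt2$ has the Bloch vector $\bm l\cos\chi+\bm j\sin\chi$, where
\begin{equation}\label{eq:triad}
\bm k=(\sin\sigma,0,\cos\sigma),\qquad \bm l=(\cos\sigma,0,-\sin\sigma),\qquad \bm j=(0,1,0).
\end{equation}

\section{Results}

\subsection{Classification of the combinations}

\noindent\textbf{Result 1.} \emph{The patterns obtained from finite groups are exactly the two series}
\begin{align}
\text{I}:&\quad c=\cos a,\qquad t_{e}=t_{\nu}=0,\qquad a,\psi\in\pi\mathbb Q,\\
\text{II}:&\quad c=\tfrac12,\qquad \pm\bm n_{e,\nu}=\Big(\tfrac13\cos a_{e,\nu},\ \sin a_{e,\nu},\ -\tfrac{2\sqrt2}{3}\cos a_{e,\nu}\Big),\qquad a_{e},a_{\nu}\in\pi\mathbb Q,
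\end{align}
\emph{and the 29 sporadic patterns of Table~\ref{tab:1}. The sporadic patterns are distinct and belong to neither series.}

\medskip
The two series and the first line of the table are the $\Delta(6n^{2})$ patterns of Ref.~\cite{lld}. The groups $A_{5}$ and $\Sigma(168)$ were surveyed in Refs.~\cite{rong2,dllp}. We derive all cases below, since completeness depends on each of them.

\begin{table}
\caption{The sporadic patterns, with $T_{\pm}=(3\pm\sqrt5)/(6\mp\sqrt5)$. The three patterns in the starred lines need $g_{e}$ of order three modulo phases. The other 26 occur for $Z_{2}\times CP$ in both sectors.}
\label{tab:1}
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & $c$ & $(t_{e}^{2},t_{\nu}^{2})$ & $\cos\psi$ & Number\\\hline
$\Delta(6n^{2})$ & $1/\sqrt2$ & $(0,\infty)$, $(\infty,0)$ & -- & 2\\\hline
$\Sigma(216\times3)$ & $1/2$ & $(0,2)$, $(2,0)$ & $0$ & 2\\
$*$ & $1/\sqrt2$ & $(\infty,2)$ & -- & 1\\
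$*$ & $1/\sqrt2$ & $(0,2)$ & $0$ (H1), $\sqrt3/2$ (H2) & 2\\\hline
$A_{5}$ & $1/2$ & $(0,4/5)$, $(4/5,0)$ & $0$ & 2\\
 & $\varphi/2$, $1/(2\varphi)$ & $(0,4)$, $(4,0)$ & $0$ & 4\\
 & $\varphi/2$ & $(4,4)$ & $1$ & 1\\
 & $1/(2\varphi)$ & $(4,4)$ & $-1$ & 1\\\hline
$\Sigma(168)$ & $1/2$ & $(0,2/7)$, $(2/7,0)$ & $0$ & 2\\
 & $1/\sqrt2$ & $(1,1)$ & $\pm\sqrt{1/8}$ & 2\\\hline
$\Sigma(360\times3)$ & $1/2$ & $(T_{-},T_{+})$, $(T_{+},T_{-})$ & $-2/\sqrt{31}$ & 2\\
 & $1/\sqrt2$ & $(1,1)$ & $\pm\sqrt{5/8}$ & 2\\
 & $\varphi/2$, $1/(2\varphi)$ & $(0,2/3)$, $(2/3,0)$ & $0$ & 4\\
 & $\varphi/2$ & $(2/3,2/3)$ & $1$ & 1\\
 & $1/(2\varphi)$ & $(2/3,2/3)$ & $-1$ & 1\\\hline
\end{tabular}
\end{table}

\subsubsection{Combinations in $M_{n}$}

A monomial matrix of 3-cycle type has three distinct eigenvalues. Hence an axis is either some $e_{j}$ or a vector $(e_{j}+\zeta e_{l})/\sqrt2$, with $\zeta$ a root of unity. For $0<c<1$ there are two configurations.

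First, $u$ and $v$ may lie in one coordinate plane, say with $w=e_{3}$. Then $c$ is the cosine of a rational multiple of $\pi$, and the nonzero components of $u'$ and $v'$ have phases in $\pi\mathbb Q$. If a $J$ fixes the ray $w$, its circle passes through the poles, so $t=0$. It then multiplies both basis vectors by roots of unity, so the azimuth of the circle is in $\pi\mathbb Q$. When both $J$ fix $w$ we therefore get series I. Every member occurs: take $u=(1,1,0)/\sqrt2$ and $v=(e^{ia},e^{-ia},0)/\sqrt2$, let both $X$ exchange $e_{1}$ and $e_{2}$, and let their $33$ entries be $1$ and $e^{2i\psi}$.

A $J$ can move $w$ only if its axis is a coordinate vector, in which case $c=1/\sqrt2$. It then exchanges the poles, so $t=\infty$, while the other sector has $t=0$. This is the first line of Table~\ref{tab:1}.

Second, $u$ and $v$ may have two nonzero components each, in different planes. After a rephasing by roots of unity,
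\begin{equation}\label{eq:half}
u=\frac{(0,1,-1)}{\sqrt2},\quad v=\frac{(1,0,-1)}{\sqrt2},\quad u'=\frac{(2,-1,-1)}{\sqrt6},\quad w=\frac{(1,1,1)}{\sqrt3}.
\end{equation}
The pair $f_{1}=e_{1}$, $f_{2}=(0,1,1)/\sqrt2$ has the form~(\ref{eq:pair}) with $\cos\sigma=1/3$. Up to a phase and a factor $g_{e}$, which do not change the circle, $X_{e}=\mathrm{diag}(\zeta,1,1)$ with an arbitrary root of unity $\zeta$. The circle passes through $f_{1}$ and $\zeta^{1/2}f_{1}+f_{2}$, so its normal is $\bm l\cos a_{e}+\bm j\sin a_{e}$ with arbitrary $a_{e}\in\pi\mathbb Q$. The transposition $e_{1}\leftrightarrow e_{2}$ maps $(u,u',w)$ to $(v,v',w)$, so the neutrino normals have the same form. This is series II.

\subsubsection{Combinations in $\Gamma_{216}$}

Some power of $g_{e}$ has order two or three and the same axis. An element of order three fixes one of the four frames. If it has an axis, it must be diagonal in that frame. Hence $u$ is an involution axis or a frame vector.

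The plane orthogonal to an involution axis contains one vector of each frame. For $u$ in Eq.~(\ref{eq:half}) these are $e_{1}$ and $(\omega^{k},1,1)/\sqrt3$. Their squared overlaps are $1/3$, so their Bloch vectors form a regular tetrahedron. An antiunitary involution has eigenvalues $1$ and $-1$ in $GL_{2}(3)$, so it transposes two frames and fixes the other two. If it fixes the axis, its normal lies along the edge joining the two transposed vertices. All six edges occur, because the centralizer is a full $GL_{2}(3)$.

Suppose that $u$ and $v$ are involution axes. The group acts doubly transitively on these, so we may use Eq.~(\ref{eq:half}). If $J_{e}$ and $J_{\nu}$ fix a common frame, all four generators lie in a conjugate of $M_{3}$ and nothing new arises. Otherwise their transpositions are disjoint. The involution $e_{1}\leftrightarrow e_{2}$ fixes every frame, so the two labeled tetrahedra have the same coordinates, with the vertex $w$ at the south pole. The normals then lie along opposite edges and are perpendicular. An edge through the pole has $t^{2}=2$, and the opposite edge has $t=0$. This gives $(t_{e}^{2},t_{\nu}^{2})=(0,2)$ or $(2,0)$, with $\psi=\pi/2$.

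Suppose next that $u$ is a frame vector. We may take $u=e_{1}$ and use $M_{3}$ to reach
\begin{equation}\label{eq:hess}
v=\frac{(1,-1,0)}{\sqrt2},\quad u'=-e_{2},\quad v'=\frac{(1,1,0)}{\sqrt2},\quad w=e_{3}.
\end{equation}
Now $g_{e}$, $g_{\nu}$ and $J_{e}$ lie in $M_{3}$, so a new pattern needs a $J_{\nu}$ that moves $\mathcal F_{0}$. The vertices in $v^{\perp}$ are $w$ and $(\sqrt2v'+\omega^{k}w)/\sqrt3$. Therefore
\begin{equation}\label{eq:nnu}
\bm n_{\nu}=\frac{1}{\sqrt3}\Big(\cos\frac{2\pi k}{3},\ \sin\frac{2\pi k}{3},\ \sqrt2\Big),\qquad t_{\nu}^{2}=2 .
\end{equation}
If $J_{e}$ exchanges the rays $e_{2}$ and $e_{3}$, then $t_{e}=\infty$. Otherwise $X_{e}$ is a diagonal matrix of cube roots of unity. Its circle is then a meridian whose azimuth is an arbitrary multiple of $\pi/3$, so $t_{e}=0$ and $\psi=\pi/2$ or $\pi/6$. These are the three starred patterns.

\subsubsection{Combinations in $\Gamma_{60}$, $\Gamma_{168}$ and $\Gamma_{360}$}

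If an element has an axis, the ratio of its simple to its double eigenvalue is invariant under conjugation. Such an element cannot be conjugate to a different power of itself. In the three simple groups, each element of order above two is conjugate to its inverse or, for order seven, to its square. So $g_{e}$ is an involution.

In $\Gamma_{60}$ take $u=e_{1}$. Up to signs of the coordinates, there are three choices of $v$:
\begin{equation}\label{eq:ico}
\begin{array}{c|c|c|c|c}
c&2v&f_{1}&\cos\sigma&\text{exchanging axis}\\\hline
1/2&(1,\varphi,\varphi^{-1})&e_{2}&\sqrt5/3&u-v\\
\varphi/2&(\varphi,\varphi^{-1},1)&e_{3}&1/\sqrt5&u-v\\
1/(2\varphi)&(\varphi^{-1},1,\varphi)&e_{3}&1/\sqrt5&u+v
\end{array}
\end{equation}
Here $w$ is real, and $f_{1},f_{2}$ are the two axes orthogonal to $u$. The last column is the axis of an involution of $A_{5}$ that exchanges $u$ and $v$. It maps $(u',w)$ to $(v',w)$ in the first two lines, and to $(v',-w)$ in the third. The two sectors thus have the same list of normals, except that the azimuths are shifted by $\pi$ when $c=1/(2\varphi)$.

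Up to a factor $g_{e}$, the operator $J_{e}$ is $K$, or $K$ times the involution with axis $f_{1}$. The normals are $\bm j$, with $t=0$, and $\bm l$, with $t=\tan\sigma$. The choice $(\bm j,\bm j)$ is in series I. The choice $(\bm l,\bm l)$ at $c=1/2$ has $z_{e}=z_{\nu}=2/3$ and $\psi=0$, which is series II with $a_{e}=a_{\nu}=\pi/4$. The other eight choices are listed in Table~\ref{tab:1}.

For $\Gamma_{168}$ and $\Gamma_{360}$ we use two facts proved in Appendix~\ref{app:b}. All ordered pairs of axes with the same $c$ are equivalent. Also, the four axes orthogonal to a given axis have Bloch vectors $\pm\bm k,\pm\bm k'$ with $\bm k\perp\bm k'$, and there are exactly two circles, with normals
\begin{equation}
\bm n_{\pm}=(\bm k\pm\bm k')/\sqrt2 .
\end{equation}

For $c=1/\sqrt2$ take $u=e_{1}$, $v=(1,1,0)/\sqrt2$ and $w=e_{3}$. Then $\bm k=(0,0,1)$ in both spheres. The axes $(0,1,1)$ and $(1,-1,\lambda)$ give $\bm k'_{e}=(1,0,0)$ and $\bm k'_{\nu}=(\cos\gamma,\sin\gamma,0)$. Hence $t_{e}=t_{\nu}=1$ and $\cos\psi=\pm\cos\gamma$.

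For $c=1/2$ use Eq.~(\ref{eq:half}), where the two sectors again have the same list of normals. The axes orthogonal to $u$ are $f_{1}$, $f_{2}$ and $(\pm\lambda,1,1)\propto f_{1}\pm e^{-i\gamma}f_{2}$.

The values $c=\varphi/2$ and $1/(2\varphi)$ occur only for $\Gamma_{360}$. The matrix $C$ maps the 15 axes of $A_{5}$ into the set~(\ref{eq:axes}), so after a change of basis by $C$ we may use Eq.~(\ref{eq:ico}). The axes orthogonal to $u$ are then $f_{1}$, $f_{2}$ and $f_{1}\pm e^{-i\pi/3}f_{2}$.

In these last two situations $\bm k'=\bm l\cos\chi-\bm j\sin\chi$, with $\chi=\gamma$ and $\chi=\pi/3$ respectively. Thus $z_{\pm}^{2}=\frac12(\cos\sigma\mp\sin\sigma\cos\chi)^{2}$, or explicitly
\begin{equation}
(z_{+}^{2},z_{-}^{2})=
\begin{cases}
(0,\ 2/9),&\Gamma_{168},\ c=1/2,\\
\big((3-\sqrt5)/9,\ (3+\sqrt5)/9\big),&\Gamma_{360},\ c=1/2,\\
(0,\ 2/5),&\Gamma_{360},\ c=\varphi/2,\ 1/(2\varphi).
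\end{cases}
\end{equation}
If the two sectors use different normals, $\bm n_{+}\perp\bm n_{-}$ gives $\cos\psi=-t_{e}t_{\nu}$. If they use the same normal, then $\psi=0$, except that $\psi=\pi$ for $c=1/(2\varphi)$. Equal normals with $z=0$ give series I. The remaining equal normals at $c=1/2$ give series II with $a_{e}=a_{\nu}=\pi/3$, $2\pi/5$ and $\pi/5$. All other choices are listed in Table~\ref{tab:1}.

Finally, the entries of the table have distinct invariants, and none has $t_{e}=t_{\nu}=0$. Those with $c=1/2$ have $\bm n_{e}\perp\bm n_{\nu}$ and $z_{e}^{2}+z_{\nu}^{2}\le2/3$, whereas perpendicular normals in series II have $z_{e}^{2}+z_{\nu}^{2}=8/9$. This completes the proof of Result 1.

\subsection{Viable sporadic patterns}

\subsubsection{Viable combinations}

We call a pattern viable if, for some ordering of rows and columns, it meets the region
\begin{equation}\label{eq:box}
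0.287\le s_{12}^{2}\le0.322,\qquad 0.0204\le s_{13}^{2}\le0.0240,\qquad 0.440\le s_{23}^{2}\le0.582 ,
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. This region contains the $3\sigma$ ranges of Ref.~\cite{bari} for both mass orderings. No condition is imposed on $\delta$.

\medskip
\noindent\textbf{Result 2.} \emph{The viable sporadic patterns are exactly H1 and H2. In particular, if both sectors keep $Z_{2}\times CP$, every viable pattern of every finite group is a pattern of $\Delta(6n^{2})$.}

\medskip
The other 27 patterns are excluded in Appendix~\ref{app:c}. The viability of H1 and H2 follows from the solutions given below. These two patterns are realized by
\begin{equation}\label{eq:res}
g_{e}\propto\mathrm{diag}(\omega,1,1),\quad X_{e}=\mathrm{diag}(1,1,\omega^{m}),\quad
g_{\nu}=-\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\quad
X_{\nu}=\frac{-i}{\sqrt3}\begin{pmatrix}\omega&\omega^{2}&1\\\omega^{2}&\omega&1\\1&1&1\end{pmatrix},
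\end{equation}
with $m=0$ for H1 and $m=1,2$ for H2. Here $X_{\nu}=ESE^{-1}$. The neutrino symmetry is the one used for Type V in Ref.~\cite{rong}. The new ingredient is $g_{e}$, which is not contained in $\Sigma(36\times3)$.

These GCP are class inverting, as required of a physical CP transformation~\cite{chen}. Indeed, an element of $\Sigma(216\times3)$ whose image in $SL_{2}(3)$ has order four is conjugate to a multiple of the symmetric matrix $S$. Any other element fixes a frame, so it is conjugate to a multiple of a matrix in $M_{3}$. Such a matrix is conjugate to its transpose within $M_{3}$. Hence $g^{*}$ is conjugate to $g^{-1}$ for every $g$.

\subsubsection{Analytical expressions}

We use the standard parametrization with the Majorana factor $\mathrm{diag}(1,e^{i\alpha/2},e^{i(\beta/2+\delta)})$, as in Ref.~\cite{rong}. By Appendix~\ref{app:c}, the fixed element $1/\sqrt2$ must be $|U_{\tau3}|$ or $|U_{\mu3}|$. The first choice gives
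\begin{equation}\label{eq:atm}
\sin^{2}\theta_{23}=1-\frac{1}{2\cos^{2}\theta_{13}} .
\end{equation}
The second follows from it by $\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$, with $\alpha$ and $\beta$ unchanged.

Work in the charged lepton mass basis and multiply the electron row by $e^{i\delta}$. Without the Majorana factor, the columns of $U$ are
\begin{gather}
\nu_{1}=s_{12}f_{1}+c_{12}e^{i\delta}f_{2},\qquad \nu_{2}=-c_{12}f_{1}+s_{12}e^{i\delta}f_{2},\qquad v=(s_{13},\,c_{13}s_{23},\,c_{13}c_{23}),\nonumber\\
f_{1}=(0,\,-c_{23},\,s_{23}),\qquad f_{2}=(c_{13},\,-s_{13}s_{23},\,-s_{13}c_{23}).
\end{gather}
We have $u=(0,0,1)$ and $v'=\sqrt2u-v$, and we choose $w=\sqrt2(c_{13}s_{23},-s_{13},0)$. Then $f_{1},f_{2}$ have the form~(\ref{eq:pair}) with
\begin{equation}
\sin\frac\sigma2=\tan\theta_{13}.
\end{equation}

In the basis of Eq.~(\ref{eq:hess}), this $w$ equals $e^{i\xi}e_{3}$ for some $\xi$. The electron state is a real combination of $u'$ and $w$, so it is invariant under $J_{e}$ if and only if $e^{2i\xi}=\omega^{m}$. Thus $\xi=0,\pi$ for H1, and $\xi=\pm\pi/3,\pm2\pi/3$ for H2.

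With this phase of $w$, the normal~(\ref{eq:nnu}) becomes $(\cos\xi,-\sin\xi,\sqrt2)/\sqrt3$. The Bloch vector of $\nu_{1}$ is $-\bm k\cos2\theta_{12}+(\bm l\cos\delta+\bm j\sin\delta)\sin2\theta_{12}$. The two are orthogonal if and only if
\begin{equation}\label{eq:delta}
B_{1}\cos\delta-\sin\xi\,\sin\delta=B_{2}\cot2\theta_{12},
\end{equation}
where
\begin{equation}
B_{1}=\cos\xi\cos\sigma-\sqrt2\sin\sigma,\qquad B_{2}=\cos\xi\sin\sigma+\sqrt2\cos\sigma .
\end{equation}
Equations~(\ref{eq:atm}) and~(\ref{eq:delta}) are therefore necessary and sufficient for the pattern. For $\xi=\pi$ the second reduces to
\begin{equation}
\cos\delta=-\cot2\theta_{12}\,\tan\big(\arctan\sqrt2-\sigma\big).
\end{equation}

For the Majorana phases, Eq.~(\ref{eq:res}) gives
\begin{equation}
J_{\nu}v=v,\qquad J_{\nu}v'=\kappa\,(-e^{i\xi}v'+\sqrt2\,w),\qquad J_{\nu}w=\kappa\,(\sqrt2\,v'+e^{-i\xi}w),\qquad \kappa=\frac{-ie^{-i\xi}}{\sqrt3}.
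\end{equation}
Hence $f_{2}^{\dagger}J_{\nu}f_{1}=\kappa B_{2}$ and $f_{2}^{\dagger}J_{\nu}f_{2}=\kappa(B_{1}-i\sin\xi)$. If $J_{\nu}\nu_{j}=\mu_{j}\nu_{j}$, the physical column is $\sqrt{\pm\mu_{j}}\,\nu_{j}$. Reading off $\mu_{j}$ from the $f_{2}$ component, we find
\begin{equation}\label{eq:maj}
\begin{aligned}
e^{-i\beta}&=\pm\kappa\,\big(B_{1}-i\sin\xi+B_{2}e^{i\delta}\tan\theta_{12}\big),\\
e^{i(\alpha-\beta)}&=\pm\kappa\,\big(B_{1}-i\sin\xi-B_{2}e^{i\delta}\cot\theta_{12}\big).
\end{aligned}
\end{equation}
The two signs are independent and correspond to the relative CP parities of the neutrinos.

\subsection{Numerical values for the viable sporadic patterns}

We fix the two free angles by $s_{12}^{2}=0.3047$ and $s_{13}^{2}=0.02218$, the best fit of Ref.~\cite{bari} for normal ordering. Then $\cos\sigma=0.9546$, $\sin\sigma=0.2978$ and $\cot2\theta_{12}=0.4243$. Substitution in Eqs.~(\ref{eq:atm}), (\ref{eq:delta}) and~(\ref{eq:maj}) gives Table~\ref{tab:2}. There is no solution for $\xi=0$.

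\begin{table}
\caption{Solutions with $\sin\delta<0$ for $|U_{\tau3}|=1/\sqrt2$. The phases $\alpha$ and $\beta$ are given modulo $180^{\circ}$. Reversing the signs of $\xi,\delta,\alpha,\beta$ gives the other solutions.}
\label{tab:2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Pattern&$\xi$&$B_{1}$&$B_{2}$&$\sin^{2}\theta_{23}$&$\delta$&$\alpha$&$\beta$\\\hline
H1&$\pi$&$-1.376$&$1.052$&0.489&$251^{\circ}$&$97^{\circ}$&$68^{\circ}$\\\hline
H2&$-2\pi/3$&$-0.898$&$1.201$&0.489&$202^{\circ}$&$82^{\circ}$&$169^{\circ}$\\
H2&$\pi/3$&$0.056$&$1.499$&0.489&$231^{\circ}$&$140^{\circ}$&$79^{\circ}$\\
H2&$2\pi/3$&$-0.898$&$1.201$&0.489&$290^{\circ}$&$82^{\circ}$&$141^{\circ}$\\
H2&$\pi/3$&$0.056$&$1.499$&0.489&$317^{\circ}$&$40^{\circ}$&$33^{\circ}$\\\hline
\end{tabular}
\end{table}

We add three comments.

(i) For normal ordering, the $1\sigma$ intervals of Ref.~\cite{bari} are $0.470$--$0.538$ for $s_{23}^{2}$ and $189^{\circ}$--$242^{\circ}$ for $\delta$. Pattern H2 has three solutions inside both intervals. Two are $(s_{23}^{2},\delta)=(0.489,202^{\circ})$ and $(0.489,231^{\circ})$. The third, with $|U_{\mu3}|$ fixed, is $(0.511,223^{\circ})$. The H1 solution in the table lies within the $2\sigma$ intervals. Equation~(\ref{eq:atm}) is shared by all patterns with the same fixed element, so the distinctive predictions are those for the phases.

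(ii) Type I of Ref.~\cite{rong} is the member $c=1/2$, $\psi=0$ of series I. Type V is the sporadic pattern with $c=1/2$ and $(t_{e}^{2},t_{\nu}^{2})=(0,2)$. As a check, the V1 formulas of that paper give $|U_{\tau3}|^{2}=\frac38(1-\cos2\theta/\sqrt3)$, which agrees with Eq.~(\ref{eq:xy}) for $t_{\nu}^{2}=2$. Its prediction $s_{23}^{2}\simeq0.406$ or $0.594$ is now outside the $3\sigma$ range. The margin is modest, and the fit of Ref.~\cite{valencia} allows values up to $0.589$. Result 2 refers to the region~(\ref{eq:box}) and is not a likelihood analysis.

(iii) In series I the angles $x$ and $y$ are unrestricted, and the values of $(c,\psi)$ are dense. Its members therefore approximate any matrix $|U|$. Data can exclude the series only if the order of the group is bounded, whereas each sporadic pattern can be tested directly.

\section{Summary}

We classified the two-parameter lepton mixing patterns of all finite flavor groups with GCP. Each pattern is specified by four invariants and obeys the sum rule~(\ref{eq:rule}). Besides the two series of $\Delta(6n^{2})$ there are 29 sporadic patterns, of which exactly two are viable. They need the group $\Sigma(216\times3)$ and a charged lepton symmetry that has order three modulo phases. They predict a nearly maximal $\theta_{23}$ and discrete values of $\delta$, which long-baseline experiments can test.

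The analysis assumes an irreducible triplet, Majorana neutrinos and exact residual symmetries. The classification concerns the mixing angles and the Dirac phase. Combinations with the same pattern may differ in their Majorana phases, which we derived only for H1 and H2. We have not constructed a model that produces the residual symmetries~(\ref{eq:res}) dynamically.

\appendix

\section{Reduction to five groups}\label{app:a}

Suppose that $G$ has exactly one invariant frame. Since $G$ is normal in $\Gamma$, this frame is preserved by $\Gamma$, and we take it as the coordinate frame. By transitivity $G$ contains a matrix of 3-cycle type, which a diagonal change of basis turns into a multiple of $E$. Every $h\in\Gamma$ is $D\Pi$ or $D\Pi K$, with $D=\mathrm{diag}(d_{1},d_{2},d_{3})$ and $\Pi$ a permutation matrix. Then $hEh^{-1}=DE^{\pm1}D^{-1}$, so $DE^{\pm1}D^{-1}E^{\mp1}\in G$. This diagonal matrix has determinant one and finite order modulo phases, so it has finite order. Its entries are the cyclic ratios $d_{j}/d_{l}$, which are therefore roots of unity. Hence $\Gamma\subset M_{n}$ for some $n$.

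Suppose that $G$ has two distinct invariant frames. Let $N$ and $N'$ be the kernels of the two permutation actions. They are abelian. They are also nontrivial, because irreducibility requires $|G|\ge9$.

Consider a nontrivial normal subgroup of $G$ contained in $N$. Call two rays of the first frame equivalent if every element of this subgroup has equal eigenvalues on them. This relation is $G$-invariant and does not identify all three rays, so by transitivity it identifies none. The frame is thus the full set of common eigenrays of the subgroup. The same holds for $N'$, so $N\cap N'=1$.

Each kernel then embeds as a nontrivial abelian normal subgroup of $Z_{3}$ or $S_{3}$, and so has order three. In a suitable basis $N=\langle C\rangle$ and $N'=\langle E\rangle$. Hence $P$ is the largest normal 3-subgroup of $G$. This is also true for $G=\Sigma(36)$, $\Sigma(72)$ and $\Sigma(216)$. In all these cases $P$ is characteristic in $G$, so $\Gamma\subset\Gamma_{216}$.

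It remains to treat the simple groups. They have no nontrivial one-dimensional representations, so by Schur's lemma their centralizer in $PU(3)$ is trivial. The normalizer is therefore finite. It is primitive and has $G$ as a normal subgroup, so by the classical list it equals $G$. Two antiunitary operators that normalize $G$ thus differ by an element of $G$, and $G$ determines $\Gamma$. For $A_{5}$ this gives $\Gamma_{60}$. The other two extensions are constructed next.

\section{The groups $\Gamma_{168}$ and $\Gamma_{360}$}\label{app:b}

Let $\mathcal R$ be the set of signed permutations of the rays~(\ref{eq:axes}). It has $3+6+12=21$ or $21+24=45$ elements. Let $\mathcal D$ be the group of the eight signed permutations of the last two coordinates. The involution $J_{0}$ normalizes $\mathcal D$, so it suffices to apply it to one ray of each $\mathcal D$-orbit.

We use $\lambda^{2}=\lambda-2$ for $\Gamma_{168}$, and $\lambda=\varphi+\omega=\varphi^{-1}-\omega^{2}$ for $\Gamma_{360}$. The operator $J_{0}$ fixes the ray $e_{1}$, and
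\begin{equation}\label{eq:orbits}
\begin{aligned}
\text{both groups}:\quad&(0,1,0)\leftrightarrow(0,1,1),\qquad(1,1,0)\leftrightarrow(\lambda,1,1),\\
\Gamma_{168}:\quad&(1,1,\lambda)\leftrightarrow(1,-\lambda,1),\\
\Gamma_{360}:\quad&(1,1,\lambda)\leftrightarrow(1,-\omega\varphi,-\omega^{2}/\varphi),\\
&(\omega\varphi,1,\omega^{2}/\varphi)\leftrightarrow(\omega\varphi,\omega^{2}/\varphi,-1),\qquad(\omega^{2}/\varphi,1,\omega\varphi)\ \text{is fixed}.
\end{aligned}
\end{equation}
So the group permutes $\mathcal R$ transitively. It is finite modulo phases, since a matrix fixing every ray of $\mathcal R$ is a scalar.

Its unitary part is primitive. Indeed, the signed permutations preserve only the coordinate frame, and the involution with axis $(\lambda,1,1)$ does not preserve it. The unitary part contains a conjugation-invariant set of 21 or 45 involutions, so it is $\Sigma(168)$ or $\Sigma(360)$ respectively.

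The unitary stabilizer of $e_{1}$ has order $168/21=360/45=8$. The full stabilizer is therefore $\mathcal D\cup\mathcal DJ_{0}$. By Eq.~(\ref{eq:orbits}) it is transitive on the axes with a given overlap with $e_{1}$. This is the first fact used in Section III.

The involutions in $\mathcal DJ_{0}$ are the elements with a symmetric matrix. Their lower $2\times2$ blocks are the four matrices $(\pm\sigma_{3}\pm\sigma_{1})/\sqrt2$, where $\sigma_{1,3}$ are Pauli matrices. Each exchanges the pair of rays $\{e_{2},e_{3}\}$, with Bloch vectors $\pm\bm k$, and the pair $\{e_{2}\pm e_{3}\}$, with Bloch vectors $\pm\bm k'$. Both $\bm k\mapsto\bm k'$ and $\bm k\mapsto-\bm k'$ occur. The normals are therefore $(\bm k\mp\bm k')/\sqrt2$, which is the second fact.

\section{Exclusion of 27 sporadic patterns}\label{app:c}

In the region~(\ref{eq:box}) we have $|U_{e3}|<0.155$ and, for $\ell=\mu,\tau$,
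\begin{equation}\label{eq:ranges}
|U_{e1}|^{2}\in[0.6617,0.6985],\quad |U_{e2}|^{2}\in[0.2801,0.3155],\quad |U_{\ell3}|^{2}\in[0.4079,0.5702].
\end{equation}
Unitarity gives $|U_{\ell1}|^{2}<0.34$. Moreover, $|U_{\ell2}|$ lies between $c_{12}r\mp s_{12}s_{13}\sqrt{1-r^{2}}$, where $r=c_{23}$ or $s_{23}$ and $r^{2}\in[0.418,0.582]$. Both bounds increase with $r$, so $0.46<|U_{\ell2}|<0.702$.

It follows that no value of $c$ in Table~\ref{tab:1} fits in the electron row. The value $c=\varphi/2$, with $c^{2}\simeq0.6545$, fits nowhere, which excludes six patterns. The remaining positions $U_{\ell i}$ are
\begin{equation*}
\text{(a) }c=\tfrac12,\ i=1;\qquad \text{(b) }c=\tfrac12,\ i=2;\qquad \text{(c) }c=\tfrac{1}{2\varphi},\ i=1;\qquad \text{(d) }c=\tfrac{1}{\sqrt2},\ i=3 .
\end{equation*}

\emph{Bounds for (a)--(c).} Take $\ell'=e$ and $j=3$. Equations~(\ref{eq:xy}), (\ref{eq:d}) and~(\ref{eq:ranges}) give
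\begin{equation}\label{eq:bounds}
\begin{array}{c|c|c|c}
&\text{(a)}&\text{(b)}&\text{(c)}\\\hline
\cos x&[0.764,\,0.83]&[-0.254,\,-0.158]&[0.463,\,0.545]\\
\cos y&[0.087,\,0.24]&[0.087,\,0.521]&[-0.099,\,0.261]\\
\cot x&[1.18,\,1.49]&[-0.27,\,-0.16]&[0.52,\,0.66]\\
\cot y&[0.08,\,0.25]&[0.08,\,0.611]&[-0.10,\,0.28]\\
|d|&\ge0.114&\ge0.089&\ge0\\
c\sin x\sin y&\ge0.27&\ge0.41&\ge0.25\\
|\Delta|&<24^{\circ}&<24^{\circ}&<37^{\circ}
\end{array}
\end{equation}
Here we used that $d$ increases with $\cos x$ and with $\cos y$. The upper limits on $\cos x$ and $\cos y$ in column (a) hold because $d>0.155$ at $(\cos x,\cos y)=(0.83,0.087)$ and at $(0.764,0.24)$. The last line follows from Eq.~(\ref{eq:d}) and $|U_{e3}|^{2}\le0.024$, with $\Delta$ taken in $[-\pi,\pi]$. These bounds use only unitarity and the value of $|U_{\ell i}|$.

Equation~(\ref{eq:rule}) requires $t_{e}|\cot x|\le1$. This rules out $t_{e}^{2}\ge4/5$ in (a) and $t_{e}^{2}=4$ in (c).

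\emph{One vanishing $t$.} These patterns have $\psi=\pi/2$, so $|\cos\Delta|$ equals $t_{e}|\cot x|$ or $t_{\nu}|\cot y|$. In the cases still open, this is at most $0.80$ in (a), $0.87$ in (b) and $0.56$ in (c). Each value contradicts the last line of Eq.~(\ref{eq:bounds}).

\emph{The patterns with $T_{\pm}$.} Here $\sqrt{T_{-}}\simeq0.3046$, $\sqrt{T_{+}}\simeq1.1795$ and $\psi\simeq111.05^{\circ}$. The cases still open are
\begin{equation}
\begin{array}{c|c|c|c}
\text{position}&(t_{e}^{2},t_{\nu}^{2})&A_{e}&A_{\nu}\\\hline
\text{(a)}&(T_{-},T_{+})&[63.0^{\circ},\,69.0^{\circ}]&[72.8^{\circ},\,84.6^{\circ}]\\
\text{(b)}&(T_{-},T_{+})&[92.7^{\circ},\,94.8^{\circ}]&[43.8^{\circ},\,84.6^{\circ}]\\
\text{(b)}&(T_{+},T_{-})&[100.8^{\circ},\,108.6^{\circ}]&[79.2^{\circ},\,88.7^{\circ}]
\end{array}
\end{equation}
For every choice of signs, $\psi\pm A_{e}\pm A_{\nu}$ is more than $24.7^{\circ}$ away from a multiple of $360^{\circ}$. This contradicts $|\Delta|<24^{\circ}$. All eight patterns with $c=1/2$ are now excluded.

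\emph{The last pattern in (c).} It has $t_{e}^{2}=t_{\nu}^{2}=2/3$ and $\psi=\pi$. Put $p=\cos x$ and $q=\cos y$. Equation~(\ref{eq:d}) can be written as
\begin{equation}
4|U_{e3}|^{2}=(1+c^{2})(1+pq)-s^{2}(p+q)-2c\sin x\sin y\cos\Delta .
\end{equation}
From $\cos\Delta=-\cos(A_{e}\pm A_{\nu})$ we get $\sin x\sin y\cos\Delta\le\sqrt{1-5p^{2}/3}-2pq/3$. The resulting lower bound on $|U_{e3}|^{2}$ is linear in $q$, and it decreases with $q$ for $p\le0.545$. Setting $q=0.261$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
4|U_{e3}|^{2}\ge0.859-0.512\,p-0.619\sqrt{1-5p^{2}/3}\ge0.859-0.736 .
\end{equation}
So $|U_{e3}|^{2}>0.030$, which is too large. All six patterns with $c=1/(2\varphi)$ are excluded.

\emph{Position (d).} With $\ell'=e$ we have $\cos x=4s_{13}^{2}-1\le-0.904$, so $t_{e}|\cot x|\le1$ forces $t_{e}<1$. This excludes the six patterns with $c=1/\sqrt2$ and $t_{e}=1$ or $\infty$. The pattern $(0,\infty)$ has the fixed row $(1/2,1/2,1/\sqrt2)$. Its first entry places it in column (a) of Eq.~(\ref{eq:bounds}) with $\cos y=1/3$, which is outside the allowed interval.

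In total $6+8+6+7=27$ patterns are excluded, and only H1 and H2 remain.

\end{document}
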